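\documentclass[12pt]{article}

\usepackage{amsmath, amssymb, amsfonts, latexsym, cite}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\newcommand{\qed}{{\hfill\rule{4pt}{7pt}}}
\def\pf{\noindent {\it Proof.} }
\def\R{{\widetilde{R}}}
\def\H{{\mathcal H}}
\newcommand{\sg}{\mathrm{sg}}
\newcommand{\wri}{\mathrm{wr}}
\newcommand{\ins}{\mathrm{in}}
\newcommand{\out}{\mathrm{out}}

\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large\bf Coset Refinements of the Inversion Formula for\\[2mm]
the $R$-Polynomials of the Classical Groups}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\vskip 6mm

\begin{abstract}
Chen, Fan, Guo, Guo, Huang and Zhong proved that the alternating sum in the inversion formula for $R$-polynomials, restricted to the permutations with a given last entry, is zero or a signed power of $q$. We show that no other proper standard parabolic subgroup of an irreducible Coxeter group has this property, and we determine what takes its place in the classical groups. For $B_n$ and $D_n$, the sum over the signed permutations with a given last entry is zero or a signed power of $q$ times an explicit product of polynomials counting increasing subsequences. We then evaluate, by a single formula involving a closed braid, the sum over the elements of $B_n$ or $D_n$ with a given number of negative entries and the sum over any double coset of two maximal parabolic subgroups of $S_n$. As a consequence, the sum over the permutations with a given entry in an arbitrary position is zero or a signed power of $q$ times the Conway polynomial of a link. Every link occurs.
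\end{abstract}

\section{Introduction}

For elements $u$ and $v$ of a Coxeter group $W$, write $\R_{u,v}$ for the Kazhdan-Lusztig $R$-polynomial in the normalization of Dyer \cite{Dyer}. It is a polynomial in $q$ with nonnegative coefficients. For $X\subseteq W$, put
\begin{equation}\label{sigma}
\Sigma_X(u,v)=\sum_{w\in X}(-1)^{\ell(w)-\ell(u)}\R_{u,w}\R_{w,v}.
\end{equation}
The inversion formula of Kazhdan and Lusztig \cite{KL} asserts that $\Sigma_W(u,v)=\delta_{u,v}$. Answering a question of Brenti \cite{Brenti}, Chen, Fan, Guo, Guo, Huang and Zhong \cite{CFG} proved it by an involution on $V$-paths, called the reflection principle. They also evaluated \eqref{sigma} when $X$ is the set of permutations in $S_n$ with a given last entry \cite[Theorem 4.1]{CFG}. The value is always zero or a signed power of $q$. Our purpose is to evaluate \eqref{sigma} for the other classical groups, for the other positions in a permutation, and for double cosets.

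We begin with an arbitrary Coxeter group and observe that the reflection principle applies to every parabolic coset. We also show that, among the proper standard parabolic subgroups of irreducible groups, only $S_{n-1}\subset S_n$ always yields zero or a signed power of $q$. Any extension of the theorem of \cite{CFG} to other cosets must therefore take a new form.

Our first main result, Theorem \ref{last}, treats the signed permutations with a given last entry. In both $B_n$ and $D_n$ the sum is zero or has the form
\[
\pm\, q^{r}\prod_j I_j(q^2),
\]
where each $I_j$ counts by length the increasing subsequences of an explicit word. In particular, its nonzero coefficients have the same sign. For the coset containing $u$, the sum is a relative $R$-polynomial of Gurevich and Wang \cite{GW}, up to normalization and a change of sides. They computed these polynomials for $S_{n-1}\subset S_n$, recovering the hypercube formula of \cite{BBDVW}, and asked for comparable formulas outside type $A$. Theorem \ref{last} supplies them for $B_{n-1}\subset B_n$ and $D_{n-1}\subset D_n$.

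Our second main result, Theorem \ref{double}, evaluates \eqref{sigma} for the double cosets of $S_n$ in $B_n$ and $D_n$, and for the double cosets of any two maximal parabolic subgroups of $S_n$. The sums vanish unless the grid diagram of $u$ and $v$ winds around a certain point. In that case the diagram defines a closed braid, and the generating function of the sums is a specialization of the Frobenius character of this braid. The specialization depends on the type. For $S_n$ it gives the HOMFLY polynomial.

As an application, we remove the restriction to the last position in the theorem of \cite{CFG}. Given $u<v$ in $S_n$, the sum over the permutations with $w(i)=k$ vanishes for all but at most four pairs $(i,k)$. For these pairs it equals
\[
\pm\, q^{|D(u,v)|-1}\,\nabla_L(q),
\]
where $D(u,v)$ is the set of positions at which $u$ and $v$ differ, and $\nabla_L$ is the Conway polynomial of the link $L$ of the grid diagram. For $i=n$ the link is an unknot, which accounts for the powers of $q$ in \cite{CFG}.

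Galashin and Lam \cite{GL} found an earlier connection with knots: a single $R$-polynomial of $S_n$ is an extreme coefficient of the HOMFLY polynomial of a different link. Our proof of Theorem \ref{double} uses the composition product of Jaeger \cite{Jaeger} and Turaev \cite{Turaev2}, and the Frobenius formula of Ram \cite{Ram}. We do not obtain closed formulas for positions other than the last in $B_n$ and $D_n$, or for general parabolic cosets.

\section{Preliminaries}

This section collects the facts about $R$-polynomials, classical groups and closed braids on which the proofs rest. For a statement $P$, we write $[P]=1$ if $P$ holds and $[P]=0$ otherwise.

Let $(W,S)$ be a Coxeter system with $S$ finite and identity $e$, and let $W_J$ be the subgroup generated by $J\subseteq S$. The Bruhat graph has an arc $w\to w\tau$, with label $\tau$, for each reflection $\tau$ such that $\ell(w\tau)>\ell(w)$. A reflection ordering $\prec$ is a total order on the reflections, or equivalently on the positive roots, such that a root which is a positive combination of two positive roots lies between them. A path is increasing or decreasing if its labels are. The next two theorems can be found in \cite{Dyer} and \cite[Chapter 5]{BB}.

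\begin{thm}\label{rec}
We have $\R_{u,u}=1$, and $\R_{u,v}\neq 0$ if and only if $u\leq v$. If $s\in S$ and $vs>v$, then
\[
\R_{u,vs}=\R_{us,v}+q\,[us>u]\,\R_{u,v}.
\]
Moreover $\R_{u^{-1},v^{-1}}=\R_{u,v}$, and $\R_{w_0v,w_0u}=\R_{u,v}$ if $W$ has a longest element $w_0$.
\end{thm}

\begin{thm}\label{dyer}
For every reflection ordering, $\R_{u,v}=\sum_\Delta q^{\ell(\Delta)}$, where $\Delta$ runs over the increasing paths from $u$ to $v$ and $\ell(\Delta)$ is the number of arcs. The same holds for decreasing paths.
\end{thm}

We regard $\R$ and $\Sigma_X$ as matrices indexed by $W$. If $\Pi_X$ is the diagonal matrix with entries $[w\in X]$, the inversion formula gives
\begin{equation}\label{conj}
\Sigma_X=\R^{-1}\Pi_X\R .
\end{equation}
Such matrices act on the Hecke algebra $\H$, which has a basis $H_w$ with $H_wH_s=H_{ws}+q[ws<w]H_w$. A matrix $A$ commutes with right multiplication by $H_s$ if and only if, for all $u$ and $v$,
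\begin{equation}\label{comm}
A_{us,v}-A_{u,vs}=q\bigl([vs<v]-[us<u]\bigr)A_{u,v}.
\end{equation}
Equivalently, whenever $u<us$ and $v<vs$,
\begin{equation}\label{comm2}
A_{us,v}=A_{u,vs}\quad\text{and}\quad A_{us,vs}=A_{u,v}+qA_{u,vs}.
\end{equation}

\begin{lem}\label{equiv}
If $Xs=X$, then $\Sigma_X$ commutes with right multiplication by $H_s$. If $sX=X$, then it commutes with left multiplication by $H_s$.
\end{lem}

\pf Let $E$ be the matrix of right multiplication by $H_s$, and let $E'$ be the matrix of $H_w\mapsto H_{ws}+q[ws>w]H_w$. The recurrence in Theorem \ref{rec} says that $\R E=E'\R$. If $Xs=X$, then $\Pi_X$ commutes with $E'$, and the first claim follows from \eqref{conj}. The second follows by taking inverses in $W$. \qed

\medskip

The group $B_n$ consists of the permutations $w$ of $\{\pm1,\ldots,\pm n\}$ with $w(-a)=-w(a)$. In it, $(a,b)$ denotes the reflection exchanging $a$ with $b$ and $-a$ with $-b$. The generators are $s_0=(-1,1)$ and $s_a=(a,a+1)$ for $1\leq a<n$. The subgroup $D_n$ consists of the elements with an even number of negative entries $w(1),\ldots,w(n)$. In each of $S_n$, $B_n$ and $D_n$, a reflection $(a,b)$ with $a<b$ has a positive root proportional to $\varepsilon_b-\varepsilon_a$, where $\varepsilon_{-a}=-\varepsilon_a$. It labels an arc out of $w$ if and only if $w(a)<w(b)$.

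We treat $D_n$ together with $B_n$. In Theorem \ref{dyer} for $B_n$, give the labels $(-a,a)$ a weight $q_0\in\{q,0\}$ in place of $q$. Suppose that $q_0=0$. A reflection ordering of $B_n$ restricts to one of $D_n$, and $w\mapsto s_0w$ preserves all arcs of nonzero weight. Hence the resulting matrix $\R$ is block diagonal, with the matrix of $D_n$ on $D_n$ and a copy of it on $s_0D_n$. Since conjugation by $s_0$ is a diagram automorphism of $D_n$, we still have $\R_{u^{-1},v^{-1}}=\R_{u,v}$. Thus \eqref{conj} remains valid, and so does Lemma \ref{equiv} for $s_1,\ldots,s_{n-1}$.

Finally, put $q=t-t^{-1}$, and let $\beta$ be a diagram of a closed braid with $m$ strands around a center. Its writhe $\wri(\beta)$ is the sum of the signs of its crossings. A coloring of $\beta$ gives each arc between crossings a color in $\{1,\ldots,N\}$. Suppose that at a crossing of sign $\epsilon$ the upper strand arrives with color $c$ and the lower strand with color $c'$. Two things are allowed:
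\begin{itemize}
\item[(1)] the strands keep their colors, with weight $t^{\epsilon}$ if $c=c'$ and weight $1$ otherwise;
\item[(2)] if $c<c'$, the strands exchange their colors, with weight $\epsilon q$.
\end{itemize}
The weight of a coloring is the product of these weights and of $\prod_c x_c^{m_c}$, where a fixed generic ray from the center meets $m_c$ arcs of color $c$. Let $F_\beta(x_1,\ldots,x_N)$ be the sum of the weights. It is the trace of $\beta\cdot\mathrm{diag}(x_1,\ldots,x_N)^{\otimes m}$ in Jimbo's representation \cite{Jimbo}, and we call it the Frobenius character of $\beta$.

The HOMFLY polynomial $P_L(\alpha,q)$ of an oriented link $L$ is normalized by $\alpha P_{L_+}-\alpha^{-1}P_{L_-}=qP_{L_0}$ and $P_{\rm unknot}=1$. The Conway polynomial is $\nabla_L(q)=P_L(1,q)$. We write $p_j$ for the power sums and $\sigma_j$ for the braid generators. Parts (i) and (ii) below are due to Ram \cite{Ram}; for (iii), see \cite{Jones,Turaev1}.

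\begin{thm}\label{frob}
\begin{itemize}
\item[$\mathrm{(i)}$] The polynomials $F_\beta(x_1,\ldots,x_N)$ define a homogeneous symmetric function $F_\beta$ of degree $m$, which depends only on the closed braid.
\item[$\mathrm{(ii)}$] Let $C_j$ be the Frobenius character of the closure of $\sigma_1^{-1}\cdots\sigma_{j-1}^{-1}$ on $j$ strands. Then
\[
1-q\sum_{j\geq1}C_jy^j=\exp\Bigl(-\sum_{j\geq1}(t^j-t^{-j})\,p_j\,\frac{y^j}{j}\Bigr).
\]
Hence the products $C_\mu=C_{\mu_1}C_{\mu_2}\cdots$, over all partitions $\mu$, form a basis of the symmetric functions over $\mathbb Q(t)$.
\item[$\mathrm{(iii)}$] If $m\geq1$ and $L$ is the link of $\beta$, the substitution $p_j\mapsto(\alpha^j-\alpha^{-j})/(t^j-t^{-j})$ sends $F_\beta$ to $\alpha^{\wri(\beta)}(\alpha-\alpha^{-1})q^{-1}P_L(\alpha,q)$.
\end{itemize}
\end{thm}

\section{The reflection principle on parabolic cosets}

In this section $W$ is arbitrary. We apply the involution of \cite{CFG} to parabolic cosets, and we decide when it leaves only signed powers of $q$.

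As in \cite{CFG}, a $V$-path from $u$ to $v$ with bottom $w$ is a pair $(\Delta_1,\Delta_2)$ consisting of a decreasing path from $u$ to $w$ and an increasing path from $w$ to $v$. Call a reflection ordering $J$-initial if the reflections in $W_J$ precede all others. Such orderings exist \cite{Dyer}. To obtain one, scale each positive root so that its coefficients in the simple roots have sum $1$, and order the roots lexicographically, reading the coefficients indexed by $S\setminus J$ first.

\begin{thm}\label{principle}
Suppose that $XW_J=X$, and fix a $J$-initial ordering. Then
\[
\Sigma_X(u,v)=\sum_{(\Delta_1,\Delta_2)}(-1)^{\ell(\Delta_1)}q^{\ell(\Delta_1)+\ell(\Delta_2)},
\]
where the sum is over the $V$-paths from $u$ to $v$ that have their bottom in $X$ and no label in $W_J$.
\end{thm}

\pf By Theorem \ref{dyer}, $\Sigma_X(u,v)$ is the same sum over all $V$-paths with bottom in $X$. Consecutive arcs have different labels, so a nonempty $V$-path has a unique arc with smallest label $\tau$, and this arc is incident to the bottom. The reflection principle transfers this arc to the other member of the pair. It is a sign-reversing involution which preserves the labels and multiplies the bottom on the right by $\tau$. If some label lies in $W_J$, then $\tau\in W_J$ and the bottom stays in $X$. These $V$-paths therefore cancel. \qed

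\medskip

Since the involution preserves the labels, the theorem also holds with the weight $q_0=0$.

\begin{thm}\label{only}
Let $W$ be irreducible and $J\subsetneq S$. Then $\Sigma_{xW_J}(u,v)$ is zero or a signed power of $q$ for all $x,u,v\in W$ if and only if the Coxeter graph has type $A$ and $S\setminus J$ consists of one end vertex.
\end{thm}

\pf Sufficiency is \cite[Theorem 4.1]{CFG}. For necessity, note that $\Sigma_{vW_J}(e,v)=\pm\R_{e,v}$ if $v$ has no right descent in $J$. For $xs>x$ we have $\R_{e,xs}=q\R_{e,x}+\R_{s,x}$. Hence $\R_{e,v}(1)\geq2$ if a reduced word of $v$ repeats a letter. It suffices to find such a $v$ with no right descent in $J$.

Choose $a_1\in S\setminus J$. As long as $a_r$ has exactly one neighbor other than $a_{r-1}$, and is joined to it by an edge labeled $3$, call this neighbor $a_{r+1}$. Suppose that the process stops at $a_r$.

If $a_r$ has a neighbor $b\neq a_{r-1}$ along an edge labeled at least $4$, take $v=a_r\,b\,a_ra_{r-1}\cdots a_1$. If it has two neighbors $b,b'$ other than $a_{r-1}$, take $v=a_r\,bb'\,a_ra_{r-1}\cdots a_1$. These words admit no braid move except possibly $bb'=b'b$. So they are reduced, and $a_1$ is the only right descent of $v$.

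Otherwise the graph is the path $a_1,\ldots,a_r$ of type $A$. If $a_j\notin J$ for some $j>1$, take the transposition $v=a_1\cdots a_j\cdots a_1$, whose right descents are $a_1$ and $a_j$. \qed

\section{A refinement by the last entry for $B_n$ and $D_n$}

In this section $W=B_n$, and $\Sigma_k$ stands for $\Sigma_X$ with $X=\{w\colon w(n)=k\}$. Since $w_0w=-w$, Theorem \ref{rec} gives
\[
\Sigma_k(u,v)=(-1)^{\ell(v)-\ell(u)}\,\Sigma_{-k}(-v,-u).
\]
We may therefore assume that $k>0$.

Fix $u\neq v$. Write $x^u=u^{-1}(x)$ and $x^v=v^{-1}(x)$ for the positions of a value $x$, and put $0^u=0^v=0$. Call a sequence $x_0>x_1>\cdots>x_r$ in $\{\pm1,\ldots,\pm n\}$ admissible if
\[
x_0=u(n)\quad\text{and}\quad vu^{-1}=(x_r,x_{r-1})\cdots(x_2,x_1)(x_1,x_0).
\]
A positive integer $d$ is a double of the sequence if both $d$ and $-d$ are terms. Let $d_1>\cdots>d_h$ be the doubles. Let $c_j$ be the largest absolute value of a term that is less than $d_j$, with $c_j=0$ if there is none. The proof of Lemma \ref{adm} shows how to read the admissible sequences from the cycles of $vu^{-1}$.

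Define
\[
\eta_x(p,p')=\begin{cases}-[p>p'],&x>k,\\ 1,&x=k,\\ [p<p'],&x<k,\end{cases}
\qquad\qquad
\zeta_d(y)=\eta_d(d^u,y)\,[y>d^v].
\]
For $0\leq c<d\leq k$, put $y_d=d^v$ if $d=k$, and $y_d=\max(d^u,d^v)$ if $d<k$. Let $I(c,d)=\sum q^{2l}$, summed over all sequences $d>b_1>\cdots>b_l>c$, with $l\geq0$, such that
\[
y_d<b_1^u<\cdots<b_l^u<\min(c^u,c^v).
\]
Thus $I(c,d)$ is zero or counts the increasing subsequences of a word. Finally, put
\begin{equation}\label{G}
G(c,d)=\begin{cases}
[c^u>c^v]\bigl(\zeta_d(c^v)-\zeta_d(c^u)\bigr),&k<c,\\
\zeta_d(c^u),&k=c,\\
q^2\zeta_d(k^u)\,I(c,k),&c<k<d,\\
I(c,d),&k\geq d.
\end{cases}
\end{equation}
For $d>k$ the function $\zeta_d$ takes only the values $0$ and $-1$. So in the first two cases $G(c,d)\in\{0,\pm1\}$.

\begin{thm}\label{last}
Let $u\neq v$ in $B_n$ and $k>0$. If no admissible sequence contains $k$, then $\Sigma_k(u,v)=0$. Otherwise, let $Y=(x_0,\ldots,x_r)$ be any shortest admissible sequence, and let $d_j$ and $c_j$ refer to $Y$. Then
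\begin{equation}\label{lastf}
\Sigma_k(u,v)=q^{r}\prod_{x}\eta_x(x^u,x^v)\prod_{j=1}^hG(c_j,d_j),
\end{equation}
where $x$ runs over the terms of $Y$ whose absolute value is none of the $c_j$ or $d_j$. If $u,v\in D_n$, then for every $k$, positive or negative, the corresponding sum formed in $D_n$ equals $\Sigma_k(u,v)$.
\end{thm}

For $u,v\in S_n$ there are no doubles, and \eqref{lastf} reduces to \cite[Theorem 4.1]{CFG}. For an example with a double, let $v=w_0$, and let $u$ agree with $v$ except that $u(n)=n$. Then $Y=(n,-n)$, and
\[
\Sigma_n(u,v)=q(1+q^2)^{n-1},\qquad \Sigma_k(u,v)=-q^3(1+q^2)^{k-1}\quad(0<k<n).
\]
The only other nonzero sum is $\Sigma_{-n}(u,v)=-q$, and the total is zero.

To prove the theorem, take $J=\{s_0,\ldots,s_{n-2}\}$ and a $J$-initial ordering. Denote the label $(p,n)$ by $p$ for $0<|p|<n$, and the label $(-n,n)$ by $0$. These are the labels outside $W_J$. With $\varepsilon_0=0$, we have
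\[
\varepsilon_n-\varepsilon_p=(\varepsilon_{p'}-\varepsilon_p)+(\varepsilon_n-\varepsilon_{p'}).
\]
For $p<p'$, the first summand is a positive multiple of a positive root of $W_J$. Hence $\prec$ orders these labels as integers.

The arcs out of $w$ with these labels are $w\to(x,w(n))\,w$, one for each value $x<w(n)$. So the paths from $u$ to $v$ with no label in $W_J$ correspond to the admissible sequences, by recording the last entries.

For a term $x$, let $\ins(x)$ and $\out(x)$ be the labels of the arcs entering and leaving the corresponding vertex. Put $\ins(x_0)=\out(x_r)=n$. The values $\pm x$ are moved only by the arcs entering or leaving the terms $\pm x$. Therefore
\begin{equation}\label{inout}
\begin{gathered}
\ins(x)=x^u\ \text{ unless $-x$ is a double},\qquad
\out(x)=x^v\ \text{ unless $x$ is a double},\\
\ins(-d)=-\out(d)\ \text{ for each double $d$}.
\end{gathered}
\end{equation}

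\begin{lem}\label{adm}
Let $Y$ be a shortest admissible sequence. Then $c_j^u\neq c_j^v$ whenever $c_j>0$, and $b^u=b^v$ whenever $c_j<b<d_j$. The admissible sequences are exactly those obtained from $Y$ by making the following choices independently for each $j$, and then sorting:
\begin{itemize}
\item[$\mathrm{(i)}$] if $c_j>0$, choose the sign of the unique term of absolute value $c_j$;
\item[$\mathrm{(ii)}$] insert the pairs $\pm b$ for any set of integers $b$ with $c_j<b<d_j$.
\end{itemize}
\end{lem}

\pf Consider any admissible sequence, and put $\pi=vu^{-1}$. Then $\pi(x_0)=x_r$, and $\pi$ fixes $x$ if neither $x$ nor $-x$ is a term. The label leaving one term is the label entering the next. By \eqref{inout}, $\pi$ therefore sends each term other than $x_0,-d_1,\ldots,-d_h$ to its predecessor, with one exception: the successor of a double $d$ is sent to the negative of the predecessor of $-d$.

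If $h=0$, the terms form the cycle of $\pi$ through $x_0$, and this cycle does not contain $-x_0$. If $h>0$, we obtain the following cycles, together with their negatives.
\begin{itemize}
\item[(a)] Starting at $d_1$, the permutation $\pi$ climbs through the terms greater than $d_1$ to $x_0$, passes to $x_r$, and climbs through the terms to $-d_1$. This is half of a cycle that contains both $x_0$ and $-x_0$.
\item[(b)] Let $j<h$. Starting at $d_{j+1}$, it climbs through the terms strictly between $d_{j+1}$ and $d_j$. It then visits, in decreasing order, the absolute values of the terms strictly between $-d_j$ and $-d_{j+1}$, and returns to $d_{j+1}$.
\item[(c)] If $z_1>\cdots>z_l$ are the terms of absolute value less than $d_h$, with $l\geq1$, there is a cycle $z_l\mapsto\cdots\mapsto z_1\mapsto-z_l\mapsto\cdots\mapsto-z_1\mapsto z_l$.
\end{itemize}

Thus $\pi$ and $x_0$ determine whether $h=0$, and they determine the sequence if $h=0$. If $h>0$, they determine the terms in (a). They also distinguish (b) from (c), since only the latter cycle is its own negative.

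A cycle in (b) is trivial exactly when $c_j=d_{j+1}$. Inserting or deleting such a pair $\pm d_{j+1}$ does not change $\pi$, so $Y$ has no such pair. A nontrivial cycle in (b) determines its minimum, which is the double. Each of its other elements $b$, except the maximum, occurs as $b$ if $\pi(b)>b$ and as $-b$ otherwise. The two signs of the maximum give the same cycle.

In (c), if $c=c_h$, the terms are either $c,\pi^{-1}(c),\ldots,\pi^{-(l-1)}(c)$ or $\pi^{-1}(c),\ldots,\pi^{-l}(c)=-c$. Both choices give the same cycle. All assertions follow. \qed

\medskip

\noindent\textit{Proof of Theorem \ref{last}.}
A path with no label in $W_J$ has at most one label $0$, because its last entries decrease. This is the only label of the path that changes the parity of the number of negative entries. So for $u,v\in D_n$ the label $0$ does not occur, and Theorem \ref{principle} gives the same value for $q_0=0$ as for $q_0=q$. This proves the last assertion.

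An admissible sequence containing $k$ gives a $V$-path with bottom at $k$ exactly when $\ins(x)>\out(x)$ for all terms $x>k$ and $\ins(x)<\out(x)$ for all terms $x<k$. The length of its decreasing part is the number of terms greater than $k$. By Theorem \ref{principle},
\[
\Sigma_k(u,v)=\sum q^{\text{(number of terms)}-1}\prod_x\eta_x\bigl(\ins(x),\out(x)\bigr),
\]
summed over the admissible sequences containing $k$. By \eqref{inout}, a double $d$ and its negative together contribute $\zeta_d(\out(d))$. Every other term $x$ contributes $\eta_x(x^u,x^v)$.

We sum over the choices in Lemma \ref{adm}. Fix $j$, write $(c,d)=(c_j,d_j)$, and let $b_1>\cdots>b_l$ be the inserted values. The factors that depend on these choices are
\begin{equation}\label{local}
q^{2l}\,\zeta_d(b_1^u)\,\zeta_{b_1}(b_2^u)\cdots\zeta_{b_l}(y)\cdot\eta,
\end{equation}
read as $\zeta_d(y)\,\eta$ when $l=0$. Here, again by \eqref{inout},
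\[
(y,\eta)=\begin{cases}
(c^u,\ \eta_c(c^u,c^v)),&\text{if $c$ is a term},\\
(c^v,\ [c^u>c^v]),&\text{if $-c$ is a term},\\
(0,\ 1),&\text{if $c=0$}.
\end{cases}
\]
The requirement that $k$ be a term restricts the choices only if $c\leq k<d$. Hence the sum factors over $j$, and it remains to show that \eqref{local} sums to $G(c,d)$. Note that $\zeta_b=0$ for an inserted $b>k$, since $b^u=b^v$.

\smallskip\noindent Case 1. $k\leq c$. Only $l=0$ contributes. If $k<c$, the two signs give the first line of \eqref{G}. If $k=c$, the sign must be positive, and we get the second line.

\smallskip\noindent Case 2. $k\geq d$. If $c>0$, exactly one sign has $\eta\neq0$. In every case we are left with $\eta=1$ and $y=\min(c^u,c^v)$. Since $\zeta_d(y')=[y'>y_d]$ and $\zeta_b(y')=[y'>b^u]$ for an inserted $b$, the sum is $I(c,d)$.

\smallskip\noindent Case 3. $c<k<d$. The value $k$ must be inserted, and $b_1=k$ in every nonzero term. This contributes $q^2\zeta_d(k^u)$. The remaining choices are those of Case 2 with $k$ in place of $d$. \qed

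\section{A refinement by double cosets}

In this section we work in either of two settings.
\begin{itemize}
\item[(1)] $W=S_n$ and $0\leq i,k\leq n$, with $J=S\setminus\{s_i\}$ and $K=S\setminus\{s_k\}$. If $i$ or $k$ is $0$ or $n$, the corresponding set is $S$. The center is the point $(i+\frac12,k+\frac12)$.
\item[(2)] $W=B_n$ with $q_0\in\{q,0\}$, and $i=k=0$, with $J=K=\{s_1,\ldots,s_{n-1}\}$. The center is the origin. We call this the signed case; it covers $B_n$ and $D_n$.
\end{itemize}
The double cosets $W_KwW_J$ are the level sets of
\[
\rho(w)=|\{a>i\colon w(a)\leq k\}|.
\]
In the signed case, $\rho(w)$ is the number of negative entries.

We form the grid diagram $\Gamma(u,v)$ in the usual way \cite{Cromwell}. In each column $a$ with $u(a)\neq v(a)$, draw a vertical segment from $(a,u(a))$ to $(a,v(a))$. In each row $b$ with $u^{-1}(b)\neq v^{-1}(b)$, draw a horizontal segment from $(v^{-1}(b),b)$ to $(u^{-1}(b),b)$. Vertical segments pass over horizontal ones, and common points of $u$ and $v$ are ignored. In the signed case we use the negative columns and rows as well.

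Call the pair $(u,v)$ braided if
\begin{equation}\label{braided}
\begin{array}{ll}
u(a)\leq v(a)\ \text{ for } a\leq i,\quad & u(a)\geq v(a)\ \text{ for } a>i,\\[3pt]
u^{-1}(b)\leq v^{-1}(b)\ \text{ for } b\leq k,\quad & u^{-1}(b)\geq v^{-1}(b)\ \text{ for } b>k.
\end{array}
\end{equation}
This says that every segment runs clockwise around the center. Then $\Gamma(u,v)$ is a closed braid. In the signed case we take its quotient by the half-turn about the origin, which is again a closed braid; its crossings correspond to those with $a>0$. In both settings we denote the resulting closed braid by $\beta(u,v)$. It has $m=\rho(v)-\rho(u)$ strands.

Put $\sg(a,b)=1$ if $(a,b)$ lies northeast or southwest of the center, and $\sg(a,b)=-1$ otherwise. A crossing at $(a,b)$ has sign $\sg(a,b)$. With $D(u,v)=\{1\leq a\leq n\colon u(a)\neq v(a)\}$, define
\[
\omega(u,v)=q^{|D(u,v)|}\prod_{a\in D(u,v)}\sg(a,u(a)).
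\]
The type enters through
\[
\kappa_j=\begin{cases}1,&\text{for }S_n,\\ t^j+(-t)^{-j},&\text{for }B_n,\\ 1+(-1)^j,&\text{for }D_n.\end{cases}
\]
For $B_n$ these are the Lucas polynomials $q,\ q^2+2,\ q^3+3q,\ldots$.

\begin{thm}\label{double}
Let $u\neq v$, and put
\[
\Phi_{u,v}(z)=\sum_{w}(-1)^{\ell(w)-\ell(u)}\R_{u,w}\R_{w,v}\,z^{\rho(w)-\rho(u)}.
\]
If $(u,v)$ is not braided, then $\Phi_{u,v}(z)=0$. Otherwise, let $\beta=\beta(u,v)$ have $m$ strands and link $L$. Then
\begin{equation}\label{main}
\Phi_{u,v}(z)=\omega(u,v)\;F_\beta\Big|_{\,p_j\mapsto\,\kappa_j(1-z^j)/(t^j-t^{-j})}.
\end{equation}
In particular, for $S_n$ we have
\begin{equation}\label{homfly}
\Phi_{u,v}(\alpha^{-2})=\omega(u,v)\,\alpha^{\wri(\beta)-m}\,\frac{\alpha-\alpha^{-1}}{q}\,P_L(\alpha,q),
\end{equation}
and for each of $S_n$, $B_n$ and $D_n$ we have
\begin{equation}\label{moment}
\sum_{w}(-1)^{\ell(w)-\ell(u)}\R_{u,w}\R_{w,v}\,\rho(w)=-\,\omega(u,v)\,q^{-1}\kappa_m\nabla_L(q).
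\end{equation}
\end{thm}

For example, take $u=e$ and $v=(-2,-1)$ in one-line notation. Then $\omega(u,v)=q^2$ and $F_\beta=C_2$. Formula \eqref{main} gives $q+q^3z-(q^3+q)z^2$ in $B_2$, and $q-qz^2$ in $D_2$.

For the proof, define a matrix $M$ of symmetric functions by
\[
M_{u,v}=\omega(u,v)\,F_{\beta(u,v)}
\]
if $(u,v)$ is braided, and $M_{u,v}=0$ otherwise. Thus $M_{u,u}=1$. In one variable $x$, a nonzero entry is the monomial $\omega(u,v)\,t^{\wri(\beta)}x^m$. The first lemma is the composition product of \cite{Jaeger,Turaev2}, read on grid diagrams.

\begin{lem}\label{product}
We have $M(x_1,\ldots,x_N)=M(x_1)\cdots M(x_N)$.
\end{lem}

\pf The relation \eqref{braided} is transitive, so we may assume that $(u,v)$ is braided. We match the colorings of $\beta(u,v)$ with the chains $u=u_0,u_1,\ldots,u_N=v$ whose consecutive pairs are braided. In the signed case, we view a coloring as a coloring of $\Gamma(u,v)$ invariant under the half-turn.

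In a coloring, the colors weakly increase along vertical segments and weakly decrease along horizontal ones. Fix $c$, and call a color low if it is at most $c$, and high otherwise. On each segment, mark the point where the low and high parts meet; it is an endpoint if one part is empty.

A crossing is marked on one of its segments exactly when it is marked on the other, namely when a low and a high color are exchanged there. A corner $(a,u(a))$ is marked on either of its segments exactly when its color is high. A corner $(a,v(a))$ is marked on either of its segments exactly when its color is low. So the marks, together with the common points of $u$ and $v$, form the graph of an element $u_c\in W$. The arcs of color $c$ form $\Gamma(u_{c-1},u_c)$, which is braided.

Conversely, given a chain, the segments of the diagrams $\Gamma(u_{c-1},u_c)$ concatenate to those of $\Gamma(u,v)$. Give the $c$-th diagram the color $c$. The two segments at a corner then have the same color there. At a crossing $(a,b)$, the indices $c$ with $u_c(a)=b$ form an interval. If it is empty, both strands keep their colors. If it is $\{c_1,\ldots,c_2-1\}$, the upper strand changes from $c_1$ to $c_2$ and the lower one from $c_2$ to $c_1$. This is a coloring, and the two constructions are inverse.

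It remains to compare weights. The crossings of $\Gamma(u_{c-1},u_c)$ are the crossings at which all arcs have color $c$, and $m_c=\rho(u_c)-\rho(u_{c-1})$. In column $a\in D(u,v)$, the vertical segments of the diagrams $\Gamma(u_{c-1},u_c)$ start at $(a,u(a))$ and at the crossings where colors are exchanged. Hence $\prod_c\omega(u_{c-1},u_c)$ is $\omega(u,v)$ times a factor $\sg(a,b)\,q$ for each exchange $(a,b)$. So the chain contributes $\omega(u,v)$ times the weight of the coloring. \qed

\medskip

For a sequence $\phi=(\phi_j)$, let $M[\phi]$ be the result of substituting $\phi_j$ for $p_j$ in $M$. Power sums are additive in the alphabet, so Lemma \ref{product} gives
\begin{equation}\label{add}
M[\phi]\,M[\phi']=M[\phi+\phi'].
\end{equation}
Moreover, $M[0]$ is the identity matrix.

\begin{lem}\label{skein}
The matrix $M$ commutes with right multiplication by $H_s$ for $s\in J$, and with left multiplication by $H_s$ for $s\in K$.
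\end{lem}

\pf By Lemma \ref{product}, it suffices to treat $A=M(x)$ in one variable. The entries of $A$ are unchanged on inverting $u$ and $v$ and exchanging $i$ with $k$. For $S_n$ they are also unchanged by a half-turn of the diagram and its center. So we need only verify \eqref{comm2} for $s=s_a$ with $a>i$.

Let $u(a)=b'<b=u(a+1)$ and $v(a)=c'<c=v(a+1)$. We may assume that one of the four pairs in \eqref{comm2} is braided. Then $b\geq c$ and $b'\geq c'$. Whether another of these pairs is braided depends only on the two vertical segments in columns $a$ and $a+1$, and on a possible horizontal segment joining these columns.

The braided pairs among the four have the same number of strands, and the same crossings in the other columns (with positive index, in the signed case). A segment in a row $y\notin\{b,b',c,c'\}$ passes both columns or neither. The number of the two vertical segments that reach height $y$ is
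\[
[b>y]+[b'>y]-[c>y]-[c'>y],
\]
which is the same for all these pairs. Rows $b$ and $c'$ have no crossing in the two columns. So the writhes can differ only through rows $b'$ and $c$.

\smallskip\noindent Case 1. $b'<c$. The pairs $(us,v)$ and $(u,vs)$ are not braided. The other two are braided, have the same $\omega$, and have no crossing of the two columns with rows $b'$ and $c$. Thus $A_{us,vs}=A_{u,v}$, as required.

\smallskip\noindent Case 2. $b'=c$. The pairs $(us,v)$ and $(u,vs)$ are braided and have a common point in row $c$, and $A_{us,v}=A_{u,vs}$. Of the other two, only $(us,vs)$ is braided if $c>k$, and only $(u,v)$ is braided if $c\leq k$. The braided one has the same writhe as $(u,vs)$ and an extra factor $\sg(a,c)\,q$ in $\omega$. So \eqref{comm2} holds in both situations.

\smallskip\noindent Case 3. $b'>c$. All four pairs are braided, with the same $\omega$. The segment in row $b'$ ends at one of the two vertical segments. It crosses the other one positively if $b'>k$ and it ends in column $a+1$, and negatively if $b'\leq k$ and it ends in column $a$. Otherwise it does not cross it. Hence replacing $u$ by $us$ raises the writhe by $1$.

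Likewise, the segment in row $c$ gives a positive crossing if $c>k$ and it starts in column $a$, and a negative crossing if $c\leq k$ and it starts in column $a+1$. Hence replacing $v$ by $vs$ also raises the writhe by $1$. Now \eqref{comm2} follows from $t^2=1+qt$. \qed

\medskip

The key step is to compute the sum over the double coset that contains $u$. Define
\[
\Theta_{u,v}=\Sigma_{W_KuW_J}(u,v),\qquad \theta_j=\frac{\kappa_j}{t^j-t^{-j}}.
\]

\begin{lem}\label{theta}
We have $\Theta=M[\theta]$.
\end{lem}

\pf By Lemma \ref{equiv}, $\Theta$ has the commutation properties of Lemma \ref{skein}. The labels outside $W_J$ are the $(a,b)$ with $a\leq i<b$. An arc with such a label raises an entry in a position at most $i$ and lowers an entry in a position greater than $i$. By Theorem \ref{principle}, $\Theta_{u,v}\neq0$ therefore implies the first line of \eqref{braided}. Taking inverses, it also implies the second.

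So $A=\Theta-M[\theta]$ has the same commutation properties and vanishes on the pairs that are not braided. We prove that $A=0$ by induction on $n$, for all $i$ and $k$ at once. The case $n=0$ is trivial.

\smallskip\noindent Step 1. \emph{$A_{u,v}=0$ if $u$ and $v$ have a common point.}

Suppose that $s\in J$ exchanges the column of this point with a neighboring column. We claim that $A_{us,vs}=A_{u,v}$. If $s$ is a descent of exactly one of $u$ and $v$, this is the first equation in \eqref{comm2}. Otherwise, each of $(us,v)$ and $(u,vs)$ has one upward and one downward segment in the two columns. These pairs are not braided, and the claim follows from the second equation.

We may thus move the common point to column $n$ or, for $S_n$, to column $1$ or $n$. The entry in such a column is monotone along Bruhat paths, so it is constant on every path from $u$ to $v$. Delete it, renumber the remaining positions and values in order, and adjust $i$ and $k$ accordingly. This preserves the paths and changes $\rho$ by a constant, so it preserves $\Theta_{u,v}$. It also preserves $M_{u,v}$. By induction, $A_{u,v}=0$.

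\smallskip\noindent Step 2. \emph{$A_{u,v}=0$ if, for some $b$, the columns $u^{-1}(b)$ and $v^{-1}(b)$ lie on the same side of the center.}

We use induction on the distance between these columns; distance $0$ is Step 1. Let $s\in J$ move $u^{-1}(b)$ one place toward $v^{-1}(b)$. By \eqref{comm}, $A_{u,v}-A_{us,vs}$ is a multiple of $A_{us,v}$, which is zero by induction. If the distance is at least $2$, then $A_{us,vs}=0$ by induction as well. If it is $1$, the segments of $(u,v)$ and $(us,vs)$ in row $b$ have opposite directions. One of these pairs is then not braided, so both entries vanish.

\smallskip\noindent Step 3. \emph{Reduction to one pair for each partition.}

For the remaining braided pairs, $u^{-1}(b)>i\geq v^{-1}(b)$ when $b>k$, and $u^{-1}(b)\leq i<v^{-1}(b)$ when $b\leq k$. For $S_n$ this forces $i=k=m$ and $n=2m$, and in the signed case $n=m$. In both settings $J=K$, $u\in W_J$ and $v\in w_0W_J$.

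Let $\mathcal V$ be the space over $\mathbb Q(t)$ of matrices indexed by $W_J\times w_0W_J$ that commute with left and right multiplication by $H_s$ for $s\in J$. Let $\H_J$ be the Hecke algebra of $W_J$, and let $g$ be the shortest element of $w_0W_J$. Conjugation by $g$ permutes $J$, and $\mathcal V$ is the space of $\H_J$-bimodule homomorphisms $\H_JH_g\to\H_J$. Since $\H_J$ is split semisimple, $\dim\mathcal V$ is the number of irreducible $\H_J$-modules fixed by conjugation by $g$.

In the signed case $W_J=S_m$. In the other case $W_J=S_m\times S_m$, and $g$ exchanges the factors. Either way, $\dim\mathcal V$ is at most the number of partitions of $m$.

For a partition $\mu$ of $m$, let $\gamma_\mu$ be a Coxeter element of the Young subgroup $S_\mu\subseteq S_m$. For $1\leq a\leq m$, define $v_\mu(a)=-\gamma_\mu(a)$ in the signed case, and
\[
v_\mu(m+a)=m+1-\gamma_\mu(a),\qquad v_\mu(m+1-a)=m+a
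\]
for $S_{2m}$. The pair $(e,v_\mu)$ is braided. All crossings of $\beta(e,v_\mu)$ come from the southeast quadrant, where two strands cross once if they form an inversion of $\gamma_\mu$, and do not cross otherwise. These crossings are negative, so
\begin{equation}\label{test}
M_{e,v_\mu}=q^nC_\mu.
\end{equation}

By Lemma \ref{skein}, applying any linear functional to the entries of $M$ gives an element of $\mathcal V$. The $C_\mu$ are linearly independent, so such elements take arbitrary values on the pairs $(e,v_\mu)$. By the bound on $\dim\mathcal V$, an element of $\mathcal V$ is determined by these values. It remains to prove that $A_{e,v_\mu}=0$.

\smallskip\noindent Step 4. \emph{The pairs $(e,v_\mu)$.}

An arc with a label outside $W_J$ lowers $\sum_{a>i}w(a)$, which is constant on $W_J$. By Theorem \ref{principle}, $\Theta_{e,v}$ therefore counts the increasing paths from $e$ to $v$ with labels $(a,b)$, $a\leq i<b$, under a $J$-initial ordering. For $a<a'\leq i<b'<b$, the identities
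\[
\varepsilon_b-\varepsilon_a=(\varepsilon_{a'}-\varepsilon_a)+(\varepsilon_b-\varepsilon_{a'})
=(\varepsilon_b-\varepsilon_{b'})+(\varepsilon_{b'}-\varepsilon_a)
\]
show that $(a,b)\prec(a',b)$ and $(a,b)\prec(a,b')$.

We claim that no position is moved twice along such a path. Otherwise, let $w\to w(a,b)$ be the first arc that moves a position again. If $b$ was moved before, it was exchanged with a position less than $a$, so $w(b)<a\leq w(a)$. If $a$ was moved before, then similarly $w(a)>b\geq w(b)$. Both contradict $w(a)<w(b)$.

Conversely, any set of disjoint labels gives one increasing path from $e$. Hence $\Theta_{e,v_\mu}$ vanishes unless $v_\mu$ is an involution, and in that case it is the product of the weights of its disjoint reflections. For $S_{2m}$ it is $q^m$ if $\mu=(1^m)$, and $0$ otherwise. In the signed case it is $q_0^{f}q^{f'}$ if $\mu$ has $f$ parts equal to $1$, $f'$ parts equal to $2$ and no other parts, and $0$ otherwise.

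On the other hand, by Theorem \ref{frob}(ii), the substitution $p_j\mapsto\theta_j$ sends $1-q\sum_j C_jy^j$ to $\exp(-\sum_j\kappa_jy^j/j)$. This is $1-y$ for $S_{2m}$, and $1-q_0y-y^2$ in the signed case. By \eqref{test}, $M[\theta]_{e,v_\mu}$ takes exactly the values just found. \qed

\medskip

\noindent\textit{Proof of Theorem \ref{double}.}
Let $X_r=\{w\colon\rho(w)=r\}$. By \eqref{conj}, the matrices $\Sigma_{X_r}$ are orthogonal idempotents. Since $\Theta=\sum_r\Pi_{X_r}\Sigma_{X_r}$, we get
\[
\Theta\,\Sigma_{X_r}=\Pi_{X_r}\Sigma_{X_r}=\Pi_{X_r}\Theta.
\]
Put $Z=\sum_rz^r\Pi_{X_r}$. Lemma \ref{theta} and \eqref{add} give $\sum_rz^r\Sigma_{X_r}=M[-\theta]\,Z\,M[\theta]$. The entry $M_{u,w}$ is homogeneous of degree $\rho(w)-\rho(u)$, so $M[-\theta]\,Z=Z\,M[(-z^j\theta_j)]$. Applying \eqref{add} once more,
\[
\sum_rz^r\Sigma_{X_r}=Z\,M\bigl[\bigl((1-z^j)\theta_j\bigr)\bigr].
\]
This proves the vanishing statement and \eqref{main}.

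For $z=\alpha^{-2}$ we have $1-z^j=\alpha^{-j}(\alpha^j-\alpha^{-j})$. So \eqref{homfly} follows from Theorem \ref{frob}(iii).

Finally, $\Phi_{u,v}(1)=0$, so the left side of \eqref{moment} is $\Phi_{u,v}'(1)$. A product of two or more power sums contributes a multiple of $(1-z)^2$ to \eqref{main}. Thus only the term $p_m$ of $F_\beta$ contributes to this derivative, which is therefore $\kappa_m$ times its value with all $\kappa_j=1$. That value is the derivative of the right side of \eqref{homfly} with respect to $z=\alpha^{-2}$ at $\alpha=1$, namely $-\omega(u,v)q^{-1}\nabla_L(q)$. \qed

\section{A refinement by an arbitrary entry for $S_n$}

We now let the center vary. For $u<v$ in $S_n$, put
\[
\begin{array}{ll}
a_1=\max\{a\colon u(a)<v(a)\},\quad& a_2=\min\{a\colon u(a)>v(a)\},\\[3pt]
b_1=\max\{b\colon u^{-1}(b)<v^{-1}(b)\},\quad& b_2=\min\{b\colon u^{-1}(b)>v^{-1}(b)\}.
\end{array}
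\]
Let $L$ be the link of $\Gamma(u,v)$. Let $r$ be the number of $a\in D(u,v)$ for which exactly one of $a\leq a_1$ and $u(a)\leq b_1$ holds.

\begin{thm}\label{any}
Let $u<v$ in $S_n$ and $1\leq i,k\leq n$, and let $X=\{w\colon w(i)=k\}$. If $a_1<a_2$ and $b_1<b_2$, then
\[
\Sigma_X(u,v)=(-1)^r\,(\delta_{i,a_1}-\delta_{i,a_2})(\delta_{k,b_1}-\delta_{k,b_2})\;q^{|D(u,v)|-1}\,\nabla_L(q).
\]
Otherwise $\Sigma_X(u,v)=0$. Every oriented link is the link $L$ of a pair with $a_1<a_2$ and $b_1<b_2$.
\end{thm}

If $i=n$ and the sum is nonzero, then $a_2=n$. The pair is then braided about a center with only one column to its right. So the braid has one strand and $\nabla_L=1$, in agreement with \cite{CFG}.

For another position, take $u=12345$, $v=34512$ and $(i,k)=(3,2)$. The link is a trefoil, and the theorem gives $-q^4(1+q^2)$. Directly, the permutations $13245$, $13254$, $14235$, $14253$, $31245$, $31254$ and $34215$ contribute
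\[
-(q^6+q^4)+q^6+(q^6+q^4)-q^6+(q^6+q^4)-q^6-(q^6+2q^4)=-q^6-q^4.
\]
For $u=132546$, $v=564312$ and $(i,k)=(3,3)$, the braid is $(\sigma_1\sigma_2^{-1})^2$. The link is the figure-eight knot and the sum is $q^5-q^7$, so coefficients of both signs can occur.

\medskip

\noindent\textit{Proof of Theorem \ref{any}.}
Write $\rho_{i,k}$ for the statistic $\rho$ with parameters $i$ and $k$. Then
\[
[w(i)=k]=\rho_{i-1,k}(w)-\rho_{i,k}(w)-\rho_{i-1,k-1}(w)+\rho_{i,k-1}(w).
\]
The pair $(u,v)$ is braided for the parameters $i,k$ exactly when $a_1\leq i<a_2$ and $b_1\leq k<b_2$. If this range is empty, all four sums vanish by Theorem \ref{double}.

Otherwise, no segment lies in a column strictly between $a_1$ and $a_2$, or in a row strictly between $b_1$ and $b_2$. Hence $\omega(u,v)=(-1)^rq^{|D(u,v)|}$ throughout the range. By Theorem \ref{double},
\[
\sum_w(-1)^{\ell(w)-\ell(u)}\R_{u,w}\R_{w,v}\,\rho_{i,k}(w)
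=-[a_1\leq i<a_2]\,[b_1\leq k<b_2]\,(-1)^rq^{|D(u,v)|-1}\nabla_L(q).
\]
Taking the differences in $i$ and $k$ gives the stated formula.

For the last assertion, represent the link as a closed braid. After multiplying and dividing by a high power of the full twist, the braid is a positive word followed by a negative word. Draw it clockwise around the center, with the positive word in the northeast quadrant and the negative word in the southeast quadrant, so that both coordinates are strictly monotone along each strand within each quadrant.

Replace the strands by staircases in general position, with one strand vertical and the other horizontal at each crossing. Letting the vertical strand pass over gives each crossing the sign of its quadrant, which is its original sign. The result is a braided grid diagram of the given link. For a nonempty braided diagram, Theorem \ref{double} gives $\Phi_{u,v}\neq0$, since $P_L\neq0$; hence $u<v$. \qed

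\medskip

By a theorem of Seifert \cite{Seifert}, every polynomial in $1+q^2\mathbb Z[q^2]$ is the Conway polynomial of a knot. Each such polynomial therefore occurs in Theorem \ref{any}, up to a signed power of $q$.

\end{document}
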